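\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1. #2.}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\title{A Short Proof of the Sharp Form of the Overfull Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\emph{\textbf{Abstract}.}
The Overfull Conjecture of Chetwynd and Hilton says that a dense graph of
maximum degree $\Delta$ has an edge $\Delta$-coloring unless some odd vertex
set spans too many edges. Chen, Folz and Shan recently proved a sharp form of
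it for large order $n$: the conclusion holds whenever
$\Delta\ge2\lfloor(n-1)/8\rfloor$, and for regular graphs whenever
$\Delta\ge2\lfloor n/10\rfloor$. We give one short proof of both statements.
Inside each dense part of the graph, absorbers, fractional decompositions and
the random greedy process are replaced by an induction that splits the problem
at random and finishes with the theorems of Hall and K\H{o}nig. To color the
edges between the parts, we represent each part by a single hub at which only
parity matters. The boundary argument then treats all vertices alike, and
regular graphs need no separate proof.

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}
Throughout, graphs are finite and simple, while multigraphs may have parallel
edges. We put $[k]=\{1,\ldots,k\}$ and write $e_G(X)$ for the number of edges
of $G$ inside a vertex set $X$. An \emph{edge $k$-coloring} assigns colors from
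$[k]$ to the edges so that no two edges at a vertex agree. The least $k$ for
which this is possible is the \emph{chromatic index} $\chi'(G)$. For a
$\Delta$-regular graph, an edge $\Delta$-coloring is also called a
\emph{$1$-factorization}.

Suppose that $G$ has $n$ vertices and maximum degree $\Delta$.
Vizing~\cite{Vizing} proved that $\Delta\le\chi'(G)\le\Delta+1$, and
Holyer~\cite{Holyer} proved that deciding between the two values is
NP-complete. A vertex set $X$ of odd size is \emph{$\Delta$-overfull} if
$e_G(X)>\Delta(|X|-1)/2$. Such a set exists exactly when $G$ has a
\emph{$\Delta$-overfull subgraph}, that is, a subgraph $H$ with more than
$\Delta\lfloor|V(H)|/2\rfloor$ edges. These edges cannot be covered by $\Delta$
matchings. The \emph{Overfull Conjecture} of Chetwynd and Hilton~\cite{CH}
asserts that there is no other reason for $\chi'(G)=\Delta+1$ when
$\Delta>n/3$.

For large regular graphs, Perkovi\'c and Reed~\cite{PR} settled the range
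$\Delta\ge(1+\varepsilon)n/2$, and Csaba, K\"uhn, Lo, Osthus, and
Treglown~\cite{CKLOT} reached the threshold of the $1$-Factorization
Conjecture. Chen, McDonald, and Shan~\cite{CMS} treated all large graphs with
$\Delta\ge(1+\varepsilon)n/2$. Chen, Folz, and Shan~\cite{CFS} then proved the
following two theorems and showed that neither degree bound can be lowered.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, a graph $G$ on $n$ vertices with maximum degree
$\Delta\ge2\lfloor(n-1)/8\rfloor$ satisfies $\chi'(G)=\Delta$ exactly when it
has no $\Delta$-overfull set.
\end{theorem}

\begin{theorem}\label{thm:regular}
For all sufficiently large $n$, a $\Delta$-regular graph on $n$ vertices with
$\Delta\ge2\lfloor n/10\rfloor$ has a $1$-factorization exactly when it has no
$\Delta$-overfull set.
\end{theorem}

Our purpose is to give a simpler proof. The argument in~\cite{CFS} partitions
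the graph into dense parts, colors the boundary of the parts with the right
parities, and then colors each part from prescribed palettes. We keep this plan
and change the proofs of the two coloring theorems, which occupy most of that
paper.

The palette theorem is proved in~\cite{CFS} with an absorber built from cube
networks, a fractional triangle decomposition, and a random greedy process. We
use none of these. We split the vertices and colors at random, so that the
problem breaks into $t^2$ problems that are $t$ times smaller. The number of
vertices missing a given color also shrinks by a factor of about $t$. After
enough rounds almost every color is available everywhere, and K\H{o}nig's
Theorem applies. For the boundary, we route the edges of each part through one
hub. A single switch along two short alternating paths then replaces the
merging and later separation of parts in~\cite{CFS}. This argument does not
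need a coloring supplied by criticality, so it covers
Theorem~\ref{thm:regular} as well.

Several other steps are shortened versions of arguments in~\cite{CFS}, where
the boundary and palette methods are credited to earlier work of Folz. They are
the partition (Lemma~\ref{lem:partition}, see also~\cite{KLOS}), the treatment
of large links, the balancing of colors (Lemma~\ref{lem:balance}), the analysis
of five nodes (Lemmas~\ref{lem:five} and~\ref{lem:absorb}), and, in
Section~\ref{sec:correct}, the selection of a subfamily of colors, the
auxiliary edges, and the count~\eqref{eq:small}. All of them are proved here in
full. The use of a random bisection to reach a bipartite problem goes back
to~\cite{PR}, and the hub formulation is modeled on the packing of $T$-joins.
For nearly complete bipartite graphs, the palette theorem amounts to completing
a sparse partial Latin square, which was known by other
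methods~\cite{Bartlett,BKLOT}.

Besides the theorems of Vizing, Hall, and K\H{o}nig and two concentration
inequalities, we quote only two results, both also used in~\cite{CFS}. They are
the average-degree bound of Cao and Chen (Lemma~\ref{lem:CC}) and the planar
circuit theorem of Fleischner and Frank (Theorem~\ref{thm:FF}).

Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:regular}
from the two coloring theorems. Section~\ref{sec:prelim} collects auxiliary
lemmas. The coloring theorems are proved in Sections~\ref{sec:hub}
and~\ref{sec:palette}.

\section{Proof of the main theorems}\label{sec:main}
A counterexample may be assumed to be nearly regular. It then consists of a few
dense cores and $o(n)$ further vertices. We first decide which colors each
vertex will use toward each core, subject only to a parity condition. We then
realize these decisions inside the cores. The exact degree bounds enter at one
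point, namely~\eqref{eq:size}.

We write $\partial X$ for the set of edges leaving $X$, $G[X,Y]$ for the
bipartite subgraph between disjoint sets $X$ and $Y$, and $\oplus$ for symmetric
difference. A graph is called \emph{bipartite} when two sides have been
specified, and \emph{ordinary} otherwise. An ordinary graph has \emph{scale} $m$
if it has $m$ vertices. A bipartite graph has scale $m$, for a real number $m$,
if each side has $\lfloor m\rfloor$ or $\lceil m\rceil$ vertices. Let $L\ge3$ be
odd. A graph of scale $m$ is \emph{$(b,L)$-linked} if any two distinct vertices,
taken from opposite sides in the bipartite case, are joined by at least
$bm^{L-1}$ walks of length $L$.

\subsection{Finding the cores}
\begin{lemma}\label{lem:partition}
Let $G$ run through a sequence of graphs of order $n\to\infty$ and maximum
degree $\Delta$, where $n\le5\Delta+9$ and $\sum_v(\Delta-d_G(v))=o(n^2)$. On a
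subsequence there are constants $b>0$, $L$ and $p$, an involution
$i\mapsto i^*$ of $[p]$, and disjoint nonempty vertex sets $W_1,\ldots,W_p$
such that the following hold.
\begin{enumerate}
\item The sets cover all but $o(n)$ vertices, and $|W_i|=|W_{i^*}|$.
\item Every vertex of $W_i$ has $\Delta-o(n)$ neighbors in $W_{i^*}$.
\item The graphs $G[W_i]$ with $i=i^*$ and $G[W_i,W_{i^*}]$ with $i\ne i^*$ are
$(b,L)$-linked.
\end{enumerate}
\end{lemma}
\begin{proof}
Call nonempty sets satisfying (1) and (2) along some subsequence a
\emph{frame}. Each set of a frame has at least $\Delta-o(n)$ vertices, so
$p\le5$. Suppose that a bounded number of disjoint sets are matched by an
involution, and that all but $o(n^2)$ edges join a set to its partner. Then all
but $o(n)$ vertices lie in a set and have $\Delta-o(n)$ neighbors in its
partner. Counting edges shows that partners differ in size by $o(n)$. So
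deleting $o(n)$ vertices and dropping empty sets gives a frame. In particular,
the single set $V(G)$ gives one. Choose a frame with $p$ as large as possible.

Let $e(X,Y)$ count the adjacent ordered pairs in $X\times Y$. We claim that
there is a constant $0<g<1/15$ such that, for large $n$, all
$S\subseteq W_i$ and $T\subseteq W_{i^*}$ with $|S|,|W_i\setminus S|\ge n/10$
satisfy
\begin{equation}\label{eq:nocut}
 e(S,W_{i^*}\setminus T)+e(T,W_i\setminus S)\ge4gn^2.
\end{equation}
Otherwise the left side is $o(n^2)$ along a subsequence. If $i\ne i^*$, split
$W_i$ and $W_{i^*}$, making $S$ the partner of $T$ and $W_i\setminus S$ the
partner of $W_{i^*}\setminus T$. If $i=i^*$, split $W_i$ into $S\cap T$ and
$W_i\setminus(S\cup T)$, each its own partner, and the partners $S\setminus T$
and $T\setminus S$. In both cases all but $o(n^2)$ edges still join partners,
and we obtain a frame with more sets. This proves the claim.

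Fix $u\in W_i$ and let $S_1$ be its neighborhood in $W_{i^*}$, so
$|S_1|\ge n/6$. If $S_j$ lies in a set $W$ of the frame, let $S_{j+1}$ consist
of the vertices in the partner of $W$ that have at least $gn$ neighbors in
$S_j$. Each vertex of $S_j$ is reached from $u$ by at least $(gn)^{j-1}$ walks
of length $j$ alternating between $W_{i^*}$ and $W_i$. Suppose that
$|W\setminus S_j|\ge n/10$, and apply~\eqref{eq:nocut} to $S_j$ and $S_{j+1}$.
The first term is at most $gn^2$. By~(2), the second is at most
$\Delta|S_{j+1}|-\Delta|S_j|+gn^2+o(n^2)$. Hence $|S_{j+1}|\ge|S_j|+gn$. Once
$|W\setminus S_j|<n/10$, property~(2) makes every later set a whole set of the
frame. Thus (3) holds for any odd $L\ge1/g+3$, with $b=g^{L-1}$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:regular}}
Let $G$ have order $n$ and maximum degree $\Delta$, and let $E_1,\ldots,E_k$ be
disjoint sets of edges. We define the \emph{hub graph} of these sets. If $n$ is
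odd, first add an isolated vertex. Add \emph{hubs} $h_1,\ldots,h_k$, and replace
each edge $xy\in E_i$ by the two edges $xh_i$ and $yh_i$. If some vertex has
degree less than $\Delta$, add one more hub $h_0$ and join it to every vertex
$v$ by $\Delta-d_G(v)$ parallel edges. We do not count hubs as vertices. Thus
the number of vertices is even, every vertex has degree $\Delta$, and every hub
has even degree. An edge between a vertex and a hub is a \emph{stub}, and an
edge between two vertices is \emph{plain}.

A \emph{coloring} of the hub graph gives each edge a color from $[\Delta]$ so
that every vertex sees every color once. A color is \emph{even} if it occurs an
even number of times at each hub. The coloring is \emph{even} if all colors are
even.

\begin{theorem}\label{thm:hub}
There is a constant $\beta>0$ such that the following holds for all large
$\Delta$. Let $G$ be a graph of order $n$ and maximum degree $\Delta$ with no
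$\Delta$-overfull set, and let $E_1,\ldots,E_k$ be disjoint edge sets. Assume
the following.
\begin{enumerate}
\item Every vertex meets at most $\beta\Delta$ edges outside
$E_1\cup\cdots\cup E_k$.
\item For each $i$, at least $\Delta/2$ vertices meet more than $\Delta/2$
edges of $E_i$.
\item Either $k\le4$ and $\Delta\ge2\lfloor(n-1)/8\rfloor$, or $G$ is regular,
$k\le5$ and $\Delta\ge2\lfloor n/10\rfloor$.
\end{enumerate}
Then the hub graph has an even coloring.
\end{theorem}

A regular graph with no $\Delta$-overfull set has even order, so it needs no
hub $h_0$. Hence there are at most five hubs in both cases of~(3).

A \emph{palette problem} consists of a graph $H$, a set $\cC$ of colors, and a
\emph{palette} $\cP(v)\subseteq\cC$ with $|\cP(v)|=d_H(v)$ at each vertex. Write
$V_c=\{v:c\in\cP(v)\}$. We require each $V_c$ to have even size if $H$ is
ordinary, and to have equally many vertices on the two sides if $H$ is
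bipartite. A vertex outside $V_c$ \emph{misses} $c$. The problem has
\emph{defect} at most $\kappa$ if no vertex misses more than $\kappa$ colors and
no color is missed by more than $\kappa$ vertices. A \emph{solution} is an edge
coloring of $H$ that uses exactly the colors of $\cP(v)$ at every vertex $v$.

\begin{theorem}\label{thm:palette}
Given $b>0$ and an odd $L\ge3$, there is $\eta>0$ such that, for all large $m$,
every palette problem of defect at most $\eta m$ on a $(b,L)$-linked graph of
scale $m$ has a solution.
\end{theorem}

A graph of maximum degree $\Delta$ is \emph{$\Delta$-critical} if it has no edge
$\Delta$-coloring but all its proper subgraphs do.

\begin{lemma}[Cao and Chen {\cite[Theorem~3]{CC}}]\label{lem:CC}
Let $\varepsilon>0$. If $\Delta$ is large enough, then every $\Delta$-critical
graph has average degree at least $(1-\varepsilon)\Delta$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:regular}]
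An overfull set rules out an edge $\Delta$-coloring. Suppose that the converse
fails for arbitrarily large $n$ in one of the theorems, and let $G$ run through
a sequence of counterexamples.

\step{1}{Cores and large links}
For Theorem~\ref{thm:main}, replace $G$ by a minimal subgraph with no edge
$\Delta$-coloring. By Vizing's Theorem it has maximum degree $\Delta$, so it is
$\Delta$-critical. It has no $\Delta$-overfull set, and its order, again called
$n$, satisfies the degree bound and tends to infinity. Lemma~\ref{lem:CC} gives
$\sum_v(\Delta-d_G(v))=o(n^2)$. For Theorem~\ref{thm:regular} this sum is zero.

Apply Lemma~\ref{lem:partition}. Call the graphs $H_1,\ldots,H_k$ in its
property~(3) the \emph{cores}, and let $U$ be the set of the $o(n)$ vertices
outside them. Since $|W_j|\ge\Delta-o(n)$, we have $k\le p\le4$ for
Theorem~\ref{thm:main} and $k\le p\le5$ for Theorem~\ref{thm:regular}. The edges
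from a vertex $u\in U$ to a set $W_j$ form a \emph{large link} if there are at
least $\beta\Delta/10$ of them. Let $E_i$ consist of the edges of $H_i$ and of
the large links into $V(H_i)$. Every vertex meets at most
$\beta\Delta/2+o(n)$ other edges, so Theorem~\ref{thm:hub} gives an even
coloring of the hub graph.

\step{2}{Choosing the palettes}
For each bipartite core $H_i$, with sides $A$ and $B$, give signs to the stubs
at $h_i$. Stubs from $A$ are positive and stubs from $B$ are negative. A stub
from $U$ gets the sign opposite to that of the other stub replacing the same
edge. The signs at $h_i$ sum to zero. By Lemma~\ref{lem:balance} below, we may
assume that the signs in each color sum to zero at each such hub, and that the
numbers $\sigma(c)$ of stubs of color $c$ at $h_1,\ldots,h_k$ differ by at most
$20$. The average of these numbers is $n-o(n)$, so each of them is $n-o(n)$.

Every plain edge keeps its color. For $v\in V(H_i)$, let $\cP(v)$ be the set of
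colors on the stubs from $v$ to $h_i$. Each vertex of a core misses $o(n)$
colors. By the estimate for $\sigma(c)$, each color is missed by $o(n)$ vertices
of the cores.

\step{3}{Coloring the large links and the cores}
Take the large links one at a time. If a link at $u$ has $s$ edges, its stubs at
$u$ carry $s$ different colors. Assign these colors bijectively to the edges
$uv$ of the link so that the color of $uv$ lies in the current palette $\cP(v)$,
and remove it from $\cP(v)$. There are $o(n)$ links. Each removes at most one
color from any palette and at most one occurrence of any color, so the two
$o(n)$ bounds of Step~2 persist. As $s\ge\beta\Delta/10$, Hall's Theorem
provides the bijection.

Now $|\cP(v)|=d_{H_i}(v)$ for every $v\in V(H_i)$. Each stub from $U$ to $h_i$
has cancelled one stub from $V(H_i)$ of the same color, and of the opposite sign
if $H_i$ is bipartite. We therefore have a palette problem of defect $o(n)$ on
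each core, and Theorem~\ref{thm:palette} solves it. Each vertex now has on its
edges exactly the colors that it had on its plain edges and on its stubs to
$h_1,\ldots,h_k$. This is an edge $\Delta$-coloring of $G$, a contradiction.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
Hall's Theorem says that a bipartite graph with equal sides has a perfect
matching unless some subset $S$ of one side has fewer than $|S|$ neighbors. In
particular, it has one if both sides have $s$ vertices and all degrees are at
least $s/2$. K\H{o}nig's Theorem says that a regular bipartite multigraph
decomposes into perfect matchings.

\subsection{Balancing the colors at the hubs}
Fix a coloring of a hub graph and two colors $c,c'$. Apart from alternating
cycles that avoid the hubs, the edges of these colors split into \emph{chains}.
A chain is an alternating trail that begins and ends with a stub and has no hub
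in its interior. \emph{Switching} a chain means exchanging $c$ and $c'$ on it,
which gives another coloring.

\begin{lemma}\label{lem:balance}
Suppose that a hub graph with at most five hubs has an even coloring. At some
hubs, called \emph{signed}, let the stubs carry signs $\pm1$ with sum zero. Then
there is an even coloring with the following properties.
\begin{enumerate}
\item At each signed hub $h$, the sum $s_h(c)$ of the signs in color $c$ is zero
for every $c$.
\item The numbers $\sigma(c)$ of stubs of color $c$ at $h_1,\ldots,h_k$ differ by
at most $20$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given two colors $c,c'$, let the \emph{weight} of a signed stub be its sign if
it has color $c$, and the opposite sign if it has color $c'$. The weights at $h$
sum to $s_h(c)-s_h(c')$. Switching a chain moves the total weight of its stubs
at $h$ from $s_h(c)$ to $s_h(c')$.

We obtain (1) for one signed hub $h$ at a time. The numbers $s_h(c)$ are even
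and sum to zero. If they are not all zero, choose $c,c'$ with
$s_h(c)>0>s_h(c')$. At every hub other than $h$, pair up the stubs of these two
colors, pairing opposite weights at the hubs already treated. The pairs join the
chains into closed trails and trails with both ends at $h$. Switching one trail
keeps the coloring even, does not affect the sums at the treated hubs, and
changes $s_h(c)$ by $0$ or $\pm2$. Switching all the trails in turn would
exchange $s_h(c)$ and $s_h(c')$. So $s_h(c)=0$ at some moment, and we stop
there. Fewer colors now have a nonzero sum at $h$, and we repeat.

Among even colorings satisfying (1), choose one minimizing $\sum_c\sigma(c)^2$.
Suppose that $\sigma(c)>\sigma(c')+20$. Pair up the stubs of these colors at all
hubs, pairing opposite weights at signed hubs, so as to form as many closed
trails as possible. If a trail passed through a hub three times, two passes
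would enter along stubs of equal weight (any two will do at an unsigned hub).
Exchanging the partners of these two stubs would split the trail. So each trail
has at most ten chains. Switching a trail preserves evenness and~(1), and moves
at most $20$ between $\sigma(c)$ and $\sigma(c')$. Switching all the trails in
turn exchanges these two numbers. At some moment both lie strictly between their
initial values, contrary to minimality.
\end{proof}

\subsection{Walks in linked graphs}
\begin{lemma}\label{lem:walks}
Let $H$ be $(b,L)$-linked of large scale $m$. Then $H$ has minimum degree at
least $bm/2$. Deleting at most $d$ vertices, or the edges of a subgraph of
maximum degree at most $d$, destroys at most $Ld\lceil m\rceil^{L-2}$ walks of
length $L$ between two given remaining vertices.
\end{lemma}
\begin{proof}
Each internal vertex of a walk has at most $\lceil m\rceil$ possible values.
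Sorting the walks from a vertex by their first edge gives the degree bound. In a
destroyed walk, fix the position of a deleted vertex or edge. One internal
vertex then has at most $d$ possible values once the others are chosen.
\end{proof}

\subsection{Random blocks}
We use two standard inequalities. A hypergeometric random variable $Z$ with mean
at most $\mu$ satisfies
\begin{equation}\label{eq:chernoff}
 \mathbb P(|Z-\mathbb EZ|\ge s)\le2\exp\bigl(-s^2/(2\mu+s)\bigr);
\end{equation}
see~\cite[Theorems~2.1 and~2.10]{JLR}. Next, let $Z$ be determined by
independent uniformly random permutations of $N$ elements in total, and suppose
that one transposition changes $Z$ by at most $d$. Exposing the entries one at a
time and applying Azuma's inequality gives
\begin{equation}\label{eq:azuma}
 \mathbb P(|Z-\mathbb EZ|\ge s)\le2\exp\bigl(-s^2/(2Nd^2)\bigr);
\end{equation}
see~\cite{McD}.

\begin{lemma}\label{lem:blocks}
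Let $H$ be $(b,L)$-linked of scale $m$, and let $2\le t\le(\log m)^{10}$. Split
each side of $H$, or its whole vertex set if $H$ is ordinary, uniformly at random
into $t$ \emph{blocks} of prescribed sizes $\lfloor m/t\rfloor$ or
$\lceil m/t\rceil$. With probability $1-o(1)$ as $m\to\infty$, the following
hold.
\begin{enumerate}
\item Any two blocks, on opposite sides if $H$ is bipartite, span a
$(b-m^{-0.3},L)$-linked bipartite graph of scale $m/t$.
\item Every vertex $v$ has $d_H(v)/t\pm m^{0.6}$ neighbors in each block, on the
opposite side if $H$ is bipartite.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix two blocks and two vertices $u,v$ as in the definition of a linked graph.
Let $Z$ count the $(u,v)$-paths of length $L$ whose internal vertices alternate
between the two blocks in a given order. All but $O(m^{L-2})$ of the
$(u,v)$-walks are paths, and each path is counted with probability
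$t^{1-L}+O(1/m)$. A transposition changes $Z$ by $O(m^{L-2})$.
By~\eqref{eq:azuma}, $Z\ge b(m/t)^{L-1}-m^{L-1.4}$ except with probability
$\exp(-\Omega(m^{0.2}))$. A union bound gives (1), and (2) follows in the same
way from~\eqref{eq:chernoff}.
\end{proof}

\section{Proof of Theorem~\ref{thm:hub}}\label{sec:hub}
We shall contract each vertex into a hub and recolor along circuits of the
resulting multigraph on at most five nodes. We begin with the facts needed about
such multigraphs.

\subsection{Circuits on five nodes}
Let $Q$ be a loopless multigraph, whose vertices we call \emph{nodes}. It is
\emph{Eulerian} if all degrees are even. Suppose that the edges at each node are
partitioned into \emph{forbidden parts}, or simply \emph{parts}. In a subgraph,
the parts are restricted to the edges present. A \emph{circuit} is a cycle,
possibly of length two, and it is \emph{compatible} if it has at most one edge in
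each part. The \emph{slack} of an edge set $F$ on a cut $B$ is
\[
 |B|-2|B\cap F|=|F\oplus B|-|F|.
\]
We call $Q$ \emph{admissible} if every part has nonnegative slack on every cut.
Slack is additive over edge-disjoint subgraphs and is even in an Eulerian
multigraph. A compatible circuit is admissible, and hence so is an edge-disjoint
union of compatible circuits.

\begin{theorem}[Fleischner and Frank {\cite[Theorem~2.1]{FF}}]\label{thm:FF}
If $Q$ is planar, Eulerian and admissible, then its edges can be partitioned into
compatible circuits.
\end{theorem}

A multigraph on at most five nodes is planar unless it has five pairwise
adjacent nodes. A copy $R$ of the simple graph $K_5$ is \emph{exceptional} if the
four edges at each node can be split into two \emph{pairs} as follows.
\begin{enumerate}
\item[(E1)] Each part lies within a pair, and at each node at least one pair is a
part.
\item[(E2)] Each triangle has exactly one node at which its two edges form a pair.
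\end{enumerate}
Let $A_i$ and $A_i'$ be the sets of other ends of the two pairs at node $i$, and
let $C_i$ be the four-cycle between $A_i$ and $A_i'$. Property (E2) implies the
following.
\begin{enumerate}
\item[(E3)] No $C_i$ contains a pair, and every edge lies in exactly two of the
cycles $C_i$.
\end{enumerate}
Indeed, if $A_i=\{x,x'\}$, then $xi$ and $xx'$ lie in different pairs at $x$ by
(E2), and hence so do the other two edges at $x$. The same holds for $A_i'$. Of
the three triangles on an edge $xy$, one has its pair at $x$, one at $y$, and one
at its third node. The edge $xy$ lies in $C_i$ exactly when $i$ is the third node
of one of the first two.

\begin{lemma}\label{lem:five}
If $Q$ is Eulerian and admissible and has at most five nodes, then its edges can
be partitioned into compatible circuits and at most one exceptional $K_5$.
\end{lemma}
\begin{proof}
Call a compatible circuit \emph{removable} if deleting it preserves
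admissibility. We may assume that $Q$ has edges but no removable circuit, and we
show that $Q$ is exceptional. It has no partition into compatible circuits, since
each of them would be removable. By Theorem~\ref{thm:FF}, it has five pairwise
adjacent nodes.

Admissibility says that each part $F$ is a smallest set of the form $F\oplus B$
with $B$ a cut. The symmetric difference of two cuts is a cut. So if $F$ has
slack zero on $B$, then $F\oplus B$ is also smallest, and
\begin{equation}\label{eq:tight}
 \text{every subset of $F\oplus B$ has nonnegative slack on every cut.}
\end{equation}
At each node where a part contains half of the edges, merge all the other parts
into one. By~\eqref{eq:tight} this preserves admissibility, and it creates no
removable circuit. We use the merged parts from now on.

\step{1}{Tight cuts}
We claim that a part $F$ at a node $w$ has slack at least two on every nonempty
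cut other than $\partial\{w\}$. Suppose that it has slack zero on $B=\partial S$,
where $w\notin S$ and $1\le|S|\le3$. Form $Q_1$ by contracting the complement of
$S$ to one node, with parts $B\cap F$ and $B\setminus F$. Form $Q_2$ by
contracting $S$ into $w$ and replacing $F$ by $F\oplus B$. In both cases delete
the loops. By~\eqref{eq:tight}, both multigraphs are admissible. They have at
most four nodes, so both split into compatible circuits.

The circuits of $Q_1$ through the new node join each edge $e\in B\setminus F$ to
an edge of $B\cap F$ by a path in $S$. If $e$ ends at $w$, this already gives a
compatible circuit of $Q$. Otherwise $e$ lies on a circuit of $Q_2$ whose other
edge at the contracted node ends at $w$ and is not in $F$. Inserting the path and
its edge of $B\cap F$ gives a compatible circuit of $Q$. Together with the
remaining circuits of $Q_1$ and $Q_2$, these partition $Q$, a contradiction.

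Deleting a compatible circuit never violates the inequality for a part at $w$ and
the cut $\partial\{w\}$. This is because either $w$ has two parts of equal size,
or all its parts contain fewer than half of its edges. Deleting a circuit of
length two or three lowers any slack by at most two. Hence no such circuit is
compatible.

\step{2}{The parts at each node}
The \emph{class} $uv$ is the set of edges between $u$ and $v$. It is
\emph{constant at $u$} if it lies in one part at $u$. Any two of its edges share
a part at $u$ or at $v$, so it is constant at one end at least. A node
\emph{blocks} a triangle through it if both classes of the triangle at that node
lie in one part. Every triangle is blocked. Otherwise, at each of its nodes,
choose edges from the classes that are not constant there so as to use two
different parts. Such a choice has no effect at the other end of the class, so we
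would obtain a compatible triangle.

No part contains all four classes at a node. Suppose that a part at $v$ contains
three classes $vx,vy,vz$, which we call a \emph{triple}, and let $u$ be the fifth
node. The class $uv$ contains at least half of $\partial\{v\}$, so by Step~1 it
is not constant at $u$. It follows that
\begin{center}
$(*)$\quad $u$ has no triple, and $x,y,z$ block $uvx,uvy,uvz$, respectively.
\end{center}
Indeed, a triple at $u$ would have to omit $uv$, and then $uv$ would not be
constant at $v$ either. Moreover, neither $u$ nor $v$ blocks a triangle through
$uv$. Now $u$ blocks at most one of $uxy,uxz,uyz$, so we may assume that $x$
blocks $uxy$. Then $x$ has a triple omitting $xz$. Applying $(*)$ to $x$ shows
that $z$ has no triple, $u$ blocks $uxz$, and $y$ blocks $xyz$. But then $uyz$
cannot be blocked, since this would give a triple at $u$ or $z$, or four classes
in one part at $y$.

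So there are no triples, and each node blocks at most two of the ten triangles.
Hence each node has exactly two parts, each made of two classes, and each
triangle is blocked exactly once. Thus (E2) and (E3) hold with classes in place
of edges. The two parts at a node have equal size, by admissibility.

\step{3}{The multiplicities}
Let $\mu_i$ be the number of edges between $A_i$ and $A_i'$. A copy of $C_i$ is
compatible but not removable. By Step~1, some part $F$ has slack exactly two on a
cut that contains all four edges of this copy, none of which lies in $F$. By
(E3), $F$ is a part at $i$. The cut is $\partial A_i$ or $\partial A_i'$, and it
has $\mu_i+d_Q(i)/2\ge6$ edges, of which $0$ or $d_Q(i)/2$ lie in $F$. Therefore
$\mu_i-d_Q(i)/2=2$. Summing over $i$ and using (E3) gives $2e(Q)-e(Q)=10$, where
$e(Q)$ is the number of edges. So $Q$ is a simple $K_5$. At each node at least
one of the two parts is an original part, which gives (E1).
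\end{proof}

\begin{lemma}\label{lem:absorb}
Let $Q$ have five nodes, let $R\subseteq Q$ be exceptional, and let $C$ be a
compatible circuit edge-disjoint from $R$. Suppose that $C$ has at most three
edges, or passes through a node $w$ at which its two parts contain no edge of
$R$. Then $R\cup C$ can be partitioned into compatible circuits.
\end{lemma}
\begin{proof}
If $C$ has length two, use (E3) to choose $i$ so that $C$ is parallel to an edge
of $C_i$. If $C$ is a triangle, choose any $i$ outside it. Otherwise take $i=w$.
In each case $C$ meets both $A_i$ and $A_i'$, at most three of its edges avoid
$i$, and no part at $i$ meets both $C$ and $R$. Since $C_i$ is compatible, it
suffices to partition $H=(R-E(C_i))\cup C$. One of the four edges of $C_i$ has no
parallel edge in $H$, so $H$ is planar. By Theorem~\ref{thm:FF}, we need only
check admissibility.

The graph $H$ consists of $C$ and the triangles on $\{i\}\cup A_i$ and
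$\{i\}\cup A_i'$. By (E2), these triangles are compatible except possibly at $i$.
So a negative contribution to the slack of a part $F$ on a cut $B$ arises only
when both edges at $i$ of one triangle, say the first, lie in $F\cap B$. This
contribution is $-2$, and $F$ meets neither $C$ nor the second triangle. Either
the second triangle crosses $B$, or $B=\partial A_i$ and $C$ crosses $B$. In both
cases we gain at least two.
\end{proof}

\subsection{Correcting two colors}\label{sec:correct}
\begin{proof}[Proof of Theorem~\ref{thm:hub}]
Put $\lambda=10^{-8}$ and $\beta=\lambda^{301}/30$.

\step{1}{Reducing to two uneven colors}
We allow extra edges between hubs, called \emph{patches}, which may take any
color. Color the plain edges greedily, and give the stubs at each vertex the
remaining colors. Each color occurs an odd number of times at an even number of
hubs, because the number of vertices is even. Whenever a color is odd at a hub
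$h\ne h_1$, add a patch $hh_1$ of that color. This gives an even coloring. Each
$h\ne h_1$ receives an even number of patches, since its degree was even.

Thus an even coloring exists after adding some pairs of parallel patches. Add as
few pairs as possible. If none is needed, we are done. Otherwise delete one pair
and call the result $D$. All hubs of $D$ have even degree, and $D$ has a coloring
in which all colors except two, say $c_1$ and $c_2$, are even. We shall find an
even coloring of $D$, contrary to minimality.

Let $Y$ be a set of vertices and hubs with $h_0\notin Y$, and let $X$ be its set
of vertices. Every edge of $G$ leaving $X$ contributes itself or one of its stubs
to $\partial_DY$, and so does every stub from $X$ to $h_0$. Hence
\begin{equation}\label{eq:cut}
 |\partial_DY|\ge\Delta|X|-2e_G(X).
\end{equation}
The added isolated vertex creates no overfull set. Taking complements if
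necessary, we get
\begin{equation}\label{eq:odd}
 |\partial_DY|\ge\Delta\quad\text{whenever $Y$ contains an odd number of vertices.}
\end{equation}

\step{2}{Homes and a supply of colors}
Let the \emph{home} of a vertex be a hub to which it has the most stubs. It has at
least $\Delta/6$ such \emph{home stubs}. A color is \emph{away} at $v$ if its edge
at $v$ is not a home stub. Fix a set $\cR$ of $\lceil\Delta/30\rceil$ colors other
than $c_1,c_2$. Among colorings in which all colors other than $c_1,c_2$ are even,
choose one with as few pairs $(c,v)$ as possible such that $c\in\cR$ is away at
$v$.

We claim that each $c\in\cR$ is away at no more than $300$ vertices. Let $c$ be
away at $v$. Call a color $c'\notin\cR\cup\{c_1,c_2\}$ \emph{useful} for $v$ if it
is on a home stub at $v$ and, in case the edge of color $c$ at $v$ is a plain edge
$vw$, it is also on a stub at $w$. At least
$\Delta/6-\beta\Delta-|\cR|-2\ge\Delta/10$ colors are useful for $v$. If the claim
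fails, some $c'$ is useful for more than $30$ vertices. Each of them lies on a
$(c,c')$-chain with at most two vertices, so there are more than $15$ such chains.
Two of these chains have the same unordered pair of end hubs. Switching both
preserves all parities. The color $c$ was away at every vertex of the two chains,
and it is now on a home stub at two or more of them. This contradicts our choice
and proves the claim.

Suppose that, for some vertex $v$ and some hub $h$ other than its home, at least
$\lambda|\cR|$ colors of $\cR$ lie on stubs $vh$. Then keep only these colors in
$\cR$ and make $h$ the home of $v$. Each remaining color is away at one vertex
fewer, so repeating this stops within $300$ rounds. At the end,
$|\cR|\ge\lambda^{300}\Delta/30$, and at each vertex at most
$4\lambda|\cR|+\beta\Delta\le5\lambda|\cR|$ colors of $\cR$ are away.

Let $X_h$ be the set of vertices with home $h$. Form $Q$ from $D$ by contracting
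each $X_h\cup\{h\}$ to a node and deleting loops. Let $T$ be the set of nodes with
$|X_h|$ odd. A color is even exactly when its edges in $Q$ have odd degree
precisely at $T$. By deleting circuits, we find in each color $c\in\cR$ a forest
$\Phi_c$ of $Q$ with odd degree precisely at $T$. There are at most $2^{10}$
simple graphs on the nodes, so after shrinking $\cR$ by at most this factor, all
the $\Phi_c$ are copies of one forest $\Phi$. Now $|\cR|=\Omega(\Delta)$, and
\begin{equation}\label{eq:spread}
 \text{at each vertex, at most $|\cR|/10^4$ colors of $\cR$ are away.}
\end{equation}

\step{3}{An admissible union of few colors}
For each edge of $\Phi$, add $\Delta$ parallel \emph{auxiliary} edges to $Q$, one
of each color. In the resulting multigraph $Q^+$, each even color is Eulerian, and
so is the union of $c_1$ and $c_2$. Define parts at each node $h$ as follows. The
edges of $Q$ at one vertex of $X_h$ form a part, the auxiliary copies of one edge
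of $\Phi$ form a part, and all other parts are singletons. Each color has at most
one edge in each part. Hence every even color splits into compatible circuits.

We check that $Q^+$ is admissible. Let a cut of $Q$ correspond to
$B=\partial_DY$, and let it meet $r$ edges of $\Phi$. Then $r$ has the parity of
the number of vertices in $Y$. If $r\ge1$, the cut has $|B|+r\Delta\ge2\Delta$
edges in $Q^+$, using~\eqref{eq:odd} when $r=1$. This suffices because parts have
at most $\Delta$ edges. If $r=0$, let $d_B(v)$ count the edges of $B$ at a vertex
$v$. Applying~\eqref{eq:odd} to $Y\oplus\{v\}$ gives
$|B|+\Delta-2d_B(v)\ge\Delta$, as required. Singleton parts satisfy their
inequalities because all cuts are even.

In the union of the colors $c_1$ and $c_2$, a part has negative slack only if the
cut has exactly two edges and both lie in the part. The slack is then $-2$. This
happens for at most two parts on each of at most $15$ cuts. Since $Q^+$ is
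admissible, for each such failure some even color has slack at least two. Let
$\cS$ consist of these colors and $c_1,c_2$, so $|\cS|\le32$. The union of the
colors in $\cS$ is Eulerian and admissible. By Lemma~\ref{lem:five}, it splits
into compatible circuits and at most one exceptional graph $R$.

\step{4}{Removing the exceptional graph}
Suppose that $R$ occurs, so there are five hubs. We find a circuit $C$ to which
Lemma~\ref{lem:absorb} applies. If $\Phi$ has an edge, take any
$c\in\cR\setminus\cS$, and let $C$ consist of an edge of $\Phi_c$ and its parallel
auxiliary edge of color $c$. The rest of this color still splits into compatible
circuits.

Suppose instead that $\Phi$ has no edge. Then $Q^+=Q$ and all five sets $X_h$ have
even size. We claim that, for some $i\ge1$,
\begin{equation}\label{eq:size}
 a:=|X_{h_i}|\le\Delta.
\end{equation}
In the regular case, the smallest of the five sets has at most
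$2\lfloor n/10\rfloor$ vertices. In the other case, $k=4$ and $h_0$ exists. By
(E1), $R$ has a part of size two at $h_0$, so some vertex of $X_{h_0}$ has an edge
that is not a home stub. This is not the added vertex, which also has home $h_0$.
The other four sets therefore contain at most $n-1$ vertices in total, and the
smallest has at most $2\lfloor(n-1)/8\rfloor$. This proves~\eqref{eq:size}. Also
$a\ge\Delta/2-300$, by hypothesis~(2) and because at most $300$ homes were
changed.

Let $Z$ be the set of vertices in $X_{h_i}$ that meet an edge of $R$, and put
$y=|Z|\le4$. Let $B=\partial_D(X_{h_i}\cup\{h_i\})$ and
$d_B(Z)=\sum_{v\in Z}d_B(v)$. The cut around $(X_{h_i}\setminus Z)\cup\{h_i\}$ has
at most $|B|+\Delta y-2d_B(Z)$ edges. Apply~\eqref{eq:cut} to this cut. Since $G$
is simple and $a\le\Delta$, we obtain
\begin{equation}\label{eq:small}
 |B|-2d_B(Z)\ge\Delta(a-2y)-(a-y)(a-y-1)\ge a-y^2-y>4.
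\end{equation}
We have partitioned $Q$ into $R$ and compatible circuits, each of which either is
monochromatic or uses only colors of $\cS$. The graph $R$ contributes at most four
to the left side of~\eqref{eq:small}. So some circuit $C$ contributes a positive
amount. It passes through $h_i$, and its two edges there avoid $Z$. Thus its parts
at $h_i$ contain no edge of $R$.

In both cases, add the color of $C$ to $\cS$ if $C$ lies outside the union, and
apply Lemma~\ref{lem:absorb}. Now $|\cS|\le33$, and the union of the colors in
$\cS$ splits into compatible circuits.

\step{5}{Recoloring}
It suffices to color all edges other than the home stubs so that no two at a
vertex agree and each color has odd degree in $Q$ precisely at $T$. The home stubs
then take the remaining colors at their vertices. So ignore the home stubs, and
uncolor all edges with colors in $\cS$. For each circuit $C$ of the partition of
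these colors, let $M_C$ be its set of nonauxiliary edges. By compatibility, no two
of them share a vertex, and they cover at most ten vertices.

At most $132$ circuits contain auxiliary edges. For each of them in turn, choose a
new color $c\in\cR\setminus\cS$ that, in the coloring of Step~2, is not away at
any vertex of $M_C$ or of a forest $\Phi_{c'}$ with $c'$ chosen earlier. There are
fewer than $1100$ such vertices, so~\eqref{eq:spread} leaves a choice. Give $M_C$
the color $c$, and release from color $c$ the edges of $\Phi_c$ that are parallel
to auxiliary edges of $C$. The degree parities of $c$ do not change. No two
released edges share a vertex, and exactly $|\cS|$ of them are parallel to each
edge of $\Phi$. They therefore form $|\cS|$ copies of $\Phi$. Give one copy to
each color of $\cS$.

Finally, take each remaining set $M_C$, and each uncolored plain edge that became
a loop, and give it one color of $\cR\setminus\cS$ not yet present at its
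vertices. By~\eqref{eq:spread}, each of these at most ten vertices excludes at
most $|\cR|/10^4+33$ colors, so a color is available. No degree parity in $Q$
changes. We have found an even coloring of $D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:palette}}\label{sec:palette}
In this section, to \emph{color} an edge $uv$ with $c\in\cP(u)\cap\cP(v)$ means to
delete the edge and remove $c$ from both palettes. We use the words linked and
scale for a problem as for its graph. We fix $L$, write $b$-linked for
$(b,L)$-linked, and let implicit constants depend only on $b$ and $L$. A
$b$-linked problem of large scale $m$ and defect at most $m/2$ has between $bm/2$
and $2m$ colors, by Lemma~\ref{lem:walks}. Its degrees differ by at most its
defect.

\subsection{Matchings and the base case}
A vertex set in a bipartite graph is \emph{balanced} if it has equally many
vertices on the two sides.

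\begin{lemma}\label{lem:match}
For every $b>0$ there is $\delta>0$ such that the following holds for large $m$.
Let $H$ be a $b$-linked bipartite graph of scale $m$ whose degrees differ by at
most $\delta m$, and let $1\le s\le\delta m$ be an integer.
\begin{enumerate}
\item If $Z_1,\ldots,Z_s$ are balanced sets, each omitting at most $\delta m$
vertices, then $H$ has edge-disjoint matchings that cover exactly
$Z_1,\ldots,Z_s$, respectively.
\item If $f$ is an integer function on $V(H)$ with equal sums on the two sides and
$(1-\delta/4)s\le f\le s$, then $H$ has a spanning subgraph with degrees $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose the matchings in turn. Let $H'$ be $H[Z_j]$ without the earlier
matchings, with sides $A$ and $B$. For small $\delta$, Lemma~\ref{lem:walks} shows
that $H'$ has minimum degree at least $bm/4$ and at least $bm^{L-1}/2$ walks of
length $L$ between any two opposite vertices. Its degrees differ by at most
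$3\delta m$. Suppose that $S\subseteq A$ has $|N(S)|<|S|$, and put
$T=B\setminus N(S)$. Then $|S|>|N(S)|\ge bm/4$ and $|T|>|A\setminus S|\ge bm/4$,
the last because $A\setminus S$ contains all neighbors of $T$. So at least
$b^3m^{L+1}/32$ walks of length $L$ go from $S$ to $T$. Each uses an edge between
$N(S)$ and $A\setminus S$. Comparing the degree sums of $N(S)$ and $S$ shows that
there are at most $3\delta m\lceil m\rceil$ such edges, and each lies on at most
$L\lceil m\rceil^{L-1}$ of the walks. This is impossible for small $\delta$, so
Hall's Theorem gives a perfect matching of $H'$.

For (2), list the vertices of each side, repeating each $v$ consecutively $f(v)$
times, and deal the entries of each list cyclically to $Z_1,\ldots,Z_s$. Every
$Z_j$ receives distinct vertices, is balanced, and omits at most $\delta m$
vertices. Take the union of the matchings given by (1).
\end{proof}

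A color in a bipartite problem is \emph{full} if it belongs to every palette on
one of the sides.

\begin{lemma}\label{lem:base}
Let $\delta$ be as in Lemma~\ref{lem:match} and let $m$ be large. A $b$-linked
bipartite problem of scale $m$ and defect at most $\delta m$ has a solution if all
but at most $\delta m$ of its colors are full.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:match}(1) to color a perfect matching of $V_c$ for each color
$c$ that is not full. If the sides have equal size, all remaining palettes
coincide, and K\H{o}nig's Theorem finishes the coloring. Otherwise each full color
$c$ is missed by exactly one vertex $v_c$, which lies on the larger side. Add a
vertex $z$ to the smaller side, with an edge $zv_c$ for every full color $c$. The
resulting bipartite multigraph is regular. Decompose it into perfect matchings,
and give color $c$ to the one containing the edge added for $c$.
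\end{proof}

\subsection{Splitting a bipartite problem}
We now split the sides into blocks $A_i$ and $B_j$, indexed by $\mathbb Z_t$, and
use a separate class of colors for each value of $j-i$. The resulting subproblems
are not exactly balanced. Correcting a color costs only a few edges of that color.
Correcting the degrees costs more, but we charge this to a small set of colors,
which we then use up completely. In this way the larger error never enters the
defect.

\begin{lemma}\label{lem:split}
Fix $b>0$. Let $t$ be a sufficiently large integer, let $m\ge\exp(t^{0.1})$, and
let $b'\ge b$. Consider a $b'$-linked bipartite problem of scale $m$ and defect at
most $\kappa\le m/t^2$, and put
\[
 \xi=\bigl(\sqrt{\kappa/t}+\log m\bigr)\log m.
\]
Then solving it reduces to solving $t^2$ bipartite problems of scale $m/t$, each
with the following properties.
\begin{enumerate}
\item It is $(b'-m^{-0.1})$-linked.
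\item Its defect is at most $\kappa/t+O(\xi)$.
\item All but at most $3\kappa m/t^2+m^{0.6}$ of its colors are full.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $o(1)$ refers to $t\to\infty$, uniformly in $m$. Note that
$t\le(\log m)^{10}$, $t\xi=o(m^{0.6})$, and $\kappa/t=o(m/t)$. Let $q=|\cC|$, and
let $d(v)$ denote the initial degree of $v$.

Split the sides at random into blocks $A_i$ and $B_i$, for $i\in\mathbb Z_t$, as
in Lemma~\ref{lem:blocks}. Independently split $\cC$ at random into classes
$\cC_x$, for $x\in\mathbb Z_t$, and a further class $\cS$, where
\[
 |\cC_x|=\lfloor q/t-m^{0.7}\rfloor\quad(x\ne0),\qquad
 |\cC_0|=\lfloor q/t-m^{0.8}\rfloor.
\]
Thus $m^{0.8}\le|\cS|\le2m^{0.8}$. We may fix a choice for which
Lemma~\ref{lem:blocks} and the following statements all hold.
\begin{enumerate}
\item[(a)] For each color, the number of vertices missing it in a block is within
$O(\xi)$ of $1/t$ times the number missing it on that side.
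\item[(b)] Each vertex $v$ misses $(q-d(v))|\cC_x|/q+O(\xi)$ colors of $\cC_x$,
and $o(|\cS|/t)$ colors of $\cS$.
\item[(c)] At most $3\kappa m/t^2+m^{0.6}$ colors of any $\cC_x$ are missed
somewhere in a given set $A_i\cup B_j$.
\end{enumerate}
Indeed, each count is hypergeometric, where for (c) we first fix the blocks and
note that at most $2\kappa\lceil m/t\rceil$ colors are missed in $A_i\cup B_j$.
By~\eqref{eq:chernoff}, each of the polynomially many estimates fails with
probability $\exp(-\Omega(\log^2m))$. Write $H_{i,j}$ for the graph of currently
uncolored edges between $A_i$ and $B_j$.

\step{1}{Balancing the colors}
Give shift $x$ to the colors in $\cC_x$, and shift $0$ to those in $\cS$. For a
color $c$ of shift $x$, the numbers $|V_c\cap A_i|$ and $|V_c\cap B_{i+x}|$ differ
by $O(\xi)$, by (a). Call this difference the \emph{surplus} of the block with the
larger number, and give the other block surplus zero. The total surpluses on the
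two sides agree. We color with $c$ a matching that covers in each block exactly as
many vertices as its surplus.

Choose these edges greedily, between any two opposite blocks that still have a
surplus. Avoid vertices that have already lost $K\xi$ colors from the class of
$c$, where $K$ is a large constant. A class has at most $2m/t$ colors, so this
excludes at most $bm/(10t)$ vertices of a block. Only $o(m/t)$ vertices of a block
miss $c$, and only $O(t\xi)$ edges at any vertex have been colored. The initial
minimum degree between two blocks is at least $bm/(3t)$, so a suitable edge always
exists. Afterward, every color of shift $x$ is balanced on every
$A_i\cup B_{i+x}$.

\step{2}{The problems with nonzero shift}
Let $x\ne0$ and $i\in\mathbb Z_t$. For $v\in A_i\cup B_{i+x}$, put
\[
 f(v)=d_{H_{i,i+x}}(v)-|\cP(v)\cap\cC_x|
     =\frac{d(v)}{q}\,m^{0.7}+O(m^{0.6})=(1+o(1))m^{0.7}.
\]
Here we used Lemma~\ref{lem:blocks}(2), (b), and $q-\kappa\le d(v)\le q$. By
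Step~1, $f$ has equal sums on the two blocks. The graph $H_{i,i+x}$ is
$(b/2)$-linked, and its degrees differ by $o(m/t)$. So Lemma~\ref{lem:match}(2)
gives a subgraph with degrees $f$. The rest of $H_{i,i+x}$, with the palettes
$\cP(v)\cap\cC_x$, is one of our $t^2$ problems. Let $J$ be the union of the
removed subgraphs. Its maximum degree is at most $2tm^{0.7}$.

\step{3}{Coloring the removed edges}
Every vertex now has as many edges in $J\cup\bigcup_iH_{i,i}$ as it has colors
from $\cS\cup\cC_0$. These colors are balanced on $A_i\cup B_i$, so $J$ has
equally many edges at $A_i$ and at $B_i$. Regard an edge of $J$ between $A_i$ and
$B_j$ as an arc from $i$ to $j$. The resulting digraph on $\mathbb Z_t$ has equal
indegrees and outdegrees, so it splits into directed cycles. Each cycle
corresponds to a matching of $J$ with at most $t$ edges, whose vertex set is
balanced on every $A_i\cup B_i$.

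Color these matchings one at a time. Give each a color of $\cS$ that lies in all
the palettes of its vertices and has been given to fewer than $m^{0.95}$ matchings
so far. Each of its at most $2t$ vertices misses
$o(|\cS|/t)+O(\xi)+2tm^{0.7}=o(|\cS|/t)$ colors of $\cS$. There are $O(tm^{1.7})$
matchings, so only $O(tm^{0.75})=o(|\cS|)$ colors reach the limit. Hence a color
is always available.

\step{4}{The problems with shift zero}
Each color $c\in\cS$ is still balanced on $A_i\cup B_i$ and is missed there
$o(m/t)$ times. Also $|\cS|=o(m/t)$. By Lemma~\ref{lem:match}(1), we can color
edge-disjoint perfect matchings of the sets $V_c\cap(A_i\cup B_i)$ in $H_{i,i}$,
for all $c\in\cS$. This uses up $\cS$. Degrees and palette sizes still agree, so
the graphs $H_{i,i}$ with the palettes $\cP(v)\cap\cC_0$ are the remaining $t$
problems.

The $t$ problems containing a given vertex use disjoint sets of colors, so
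solutions of the $t^2$ problems combine. Each $H_{i,j}$ has lost $O(m^{0.8})$
edges at any vertex, which gives (1) by Lemmas~\ref{lem:walks}
and~\ref{lem:blocks}. The colors in the classes $\cC_x$ were used only in Step~1,
so (a) and (b) give (2). If a color of $\cC_x$ was initially missed nowhere in
$A_i\cup B_{i+x}$, then after Step~1 it is still in every palette of one of these
two blocks. Thus (c) gives (3).
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:palette} for bipartite graphs]
Fix a large integer $t$ and put $m_0=\exp(t^{0.1})$. For $\ell\ge0$, let
\[
 b_\ell=(1-2^{-\ell-1})b,\qquad \kappa_\ell=(1+2^{-\ell})t^{\ell+1/2}.
\]
We prove by induction on $\ell$ that every $b_\ell$-linked bipartite problem with
scale $m\in[m_0t^\ell,m_0t^{\ell+1})$ and defect at most $\kappa_\ell$ has a
solution. The theorem then follows with $\eta=1/(tm_0)$.

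Since $\kappa_\ell\le m/t^2$, we may apply Lemma~\ref{lem:split}, with $b/2$ in
place of $b$. If $\ell=0$, the new problems are $(b/4)$-linked. Their defects and
their numbers of colors that are not full are $o(m/t)$ as $t\to\infty$, so
Lemma~\ref{lem:base} solves them.

Let $\ell\ge1$. For large $t$ we have $m^{-0.1}\le2^{-\ell-1}b=b_\ell-b_{\ell-1}$.
Moreover, $\log m\le(\ell+2)t^{0.1}$, and therefore
\[
 \xi\le3(\ell+2)^2t^{\ell/2-0.15},\qquad\text{while}\qquad
 \kappa_{\ell-1}-\kappa_\ell/t=2^{-\ell}t^{\ell-1/2}.
\]
The ratio of these quantities is at most $3(\ell+2)^22^\ell t^{-0.15\ell}$, which
tends to zero uniformly in $\ell\ge1$ as $t\to\infty$. So the new problems are
$b_{\ell-1}$-linked and have defect at most $\kappa_{\ell-1}$. The induction
hypothesis solves them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:palette} for ordinary graphs]
Choose $\varepsilon>0$ small in terms of $b$, $L$, and the constants that
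Lemma~\ref{lem:match} and the bipartite case provide for $b/2$. Then choose an
even integer $t>1/\varepsilon$, then $\eta$ sufficiently small, and finally $m$
large. Put $q=|\cC|$. Split $V(H)$ at random into halves $X$ and $Y$, whose sizes
differ by at most one, and split each half at random into $t$ blocks. We may
assume that the conclusions of Lemma~\ref{lem:blocks} hold both for the two halves
and for the $2t$ blocks.

For a color $c$, let the surplus of a block be the amount by which its number of
vertices in $V_c$ exceeds the minimum over all blocks. Each surplus is at most
$\eta m+1$, and their sum is even. Remove the surpluses by coloring a matching
with $c$, greedily as in Step~1 of Lemma~\ref{lem:split}. This time we avoid
vertices that have lost $Kt\eta m$ colors in total, which excludes at most
$bm/(10t)$ vertices of a block for a large constant $K$. An edge is always
available, since every vertex initially has at least $bm/(5t)$ neighbors in every
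block, including its own. Now each $V_c$ meets all blocks equally, and the defect
is $O(t\eta m)$.

The complete graph $K_t$ has a $1$-factorization. Hence the pairs of blocks lying
in the same half can be grouped into $t-1$ perfect matchings
$N_1,\ldots,N_{t-1}$ of the $2t$ blocks. Choose disjoint sets
$\cC_1,\ldots,\cC_{t-1}$ of $\lfloor(q-\varepsilon m)/(2t)\rfloor$ colors each. In
the bipartite graph between two blocks matched by $N_x$, the degree of each vertex
$v$ exceeds $|\cP(v)\cap\cC_x|$ by $\varepsilon m/(2t)+O(t\eta m)$, and these
excesses have equal sums on the two blocks. Set aside a subgraph with exactly
these degrees, using Lemma~\ref{lem:match}(2). What remains is a $(b/2)$-linked
bipartite problem with colors $\cC_x$, scale $m/(2t)$, and defect $O(t\eta m)$.
Solve all these problems by the bipartite case.

Let $J$ consist of the edges inside $X$ or inside $Y$ that are still uncolored.
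These are the edges set aside and edges inside blocks, so $J$ has maximum degree
at most $2\varepsilon m$. At least $q/2\ge bm/4$ colors remain, and each is in
equally many palettes on $X$ and on $Y$. The degree sums on $X$ and $Y$ therefore
agree, and so $e_J(X)=e_J(Y)$. Match the edges of $J$ in $X$ with those in $Y$,
forming at most $\varepsilon m^2/2$ pairs. Give each pair in turn a color that
lies in the palettes of its four ends and has been given to fewer than
$4\varepsilon m/b$ pairs. At most $bm/8$ colors reach this limit, and the four
ends miss $O(\varepsilon m)$ of the remaining colors, so a color is always
available.

All uncolored edges now join $X$ to $Y$, and they form a $(b/2)$-linked graph of
scale $m/2$. Every remaining color is balanced, and the defect is
$O(\varepsilon m)$. One more application of the bipartite case completes the
coloring.
\end{proof}

\section*{AI statement}
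This paper was written by an AI system. Its proofs have not been formally
verified.

\end{document}
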